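\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Clus}{\mathsf{Clus}}
\newcommand{\mCl}{\mathsf{mCl}}
\newcommand{\hCl}{\mathsf{hCl}}
\newcommand{\mU}{\mathsf{mU}}

\begin{document}

\title{Filtered colimits of rooted cluster algebras}
\author{Claude}
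\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gratz proved that a rooted cluster algebra of infinite rank is a colimit of rooted cluster algebras of finite rank. We strengthen this to an equivalence with a category of ind-objects in two settings: for cluster algebras with hereditarily ideal morphisms, and for upper cluster algebras of full rank with arbitrary inducible morphisms. We also give a necessary and sufficient condition for a filtered diagram of inducible rooted cluster morphisms to have a colimit. A sequence built from annuli violates this condition. It is a counterexample to the statement of Gratz and Korff that all such colimits exist, and it answers a question of Chang and Zhu on ideal morphisms. If all rooted cluster morphisms are allowed, then $\ZZ$ is the only compact object.
\end{abstract}

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is the ring generated by the variables that mutation produces from one seed. Seeds with infinitely many variables arise from infinite triangulations, from quantum affine algebras and from infinite Grassmannians. It is natural to ask how far the resulting algebras are controlled by those of finite rank.

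The category $\Clus$ of Assem, Dupont and Schiffler \cite{ADS} makes this question precise. Its objects are cluster algebras with a chosen initial seed. Its morphisms commute with mutation, and may specialize initial variables to integers. Gratz \cite[Theorem~4.6]{G} proved that every object is a colimit of objects of finite rank. The strongest conclusion one could hope for is that $\Clus$ is the ind-completion of its finite rank part. This would mean, in addition, that every filtered diagram has a colimit and that the objects of finite rank are compact. Gratz and Korff \cite[Theorem~1.1, Corollary~1.2]{GK} state this for the subcategory $\mCl$ of \emph{inducible} morphisms, those which send no exchangeable variable to $0$.

We show that the statement fails for both $\Clus$ and $\mCl$, identify the obstruction for $\mCl$, and prove the statement in two other categories. A morphism is \emph{ideal} if its image is the cluster algebra of the image seed. Let $\hCl$ be the largest subcategory of $\Clus$ that consists of ideal morphisms and contains the inclusions of closed subseeds, which are the maps used in \cite{G}. We call its morphisms \emph{hereditarily ideal}. They include all morphisms that specialize only frozen variables, and also some that are not inducible. Let $\mU$ be the category of rooted upper cluster algebras of full rank with all inducible morphisms.

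\begin{theorem}\label{T:ind}
Let $\CC$ be $\hCl$ or $\mU$, and let $\CC^{\mathrm f}$ be its full subcategory of objects of finite rank. Then $\CC$ has all filtered colimits, and they are computed in the category of rings. The compact objects of $\CC$ are exactly those of finite rank, and $\CC\simeq\operatorname{Ind}(\CC^{\mathrm f})$. The inclusion $\hCl\to\Clus$ preserves filtered colimits.
\end{theorem}

For general inducible morphisms the obstruction lies between a cluster algebra $\A$ and its upper cluster algebra $\U$.

\begin{theorem}\label{T:criterion}
Let $R$ be the colimit, in the category of rings, of a filtered diagram in $\mCl$. The diagram determines a seed $\Sigma_\infty$ with
\[
\A(\Sigma_\infty)\subseteq R\subseteq\U(\Sigma_\infty).
\]
It has a colimit in $\Clus$ if and only if it has one in $\mCl$, if and only if $R=\A(\Sigma_\infty)$. In that case the colimit is $\A(\Sigma_\infty)$.
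\end{theorem}

The obstruction does occur, and compactness breaks down completely once specialization to $0$ is allowed without restriction.

\begin{theorem}\label{T:sharp}
\begin{enumerate}
\item[(a)] There is a sequence $\A(\Sigma_1)\to\A(\Sigma_2)\to\cdots$ of skew-symmetric rooted cluster algebras of finite rank that has no colimit in $\mCl$ or in $\Clus$. Each morphism sends one initial variable to $1$ and fixes the others.
\item[(b)] The only compact object of $\Clus$ is $\ZZ$.
\end{enumerate}
\end{theorem}

Part (a) contradicts \cite[Theorem~1.1]{GK}. Its proof applies equally with the conventions on seeds of \cite{ADS,G} and with those of \cite{GK}. The morphisms in (a) are inducible but not ideal, so \cite[Problem~2]{CZ} has a negative answer. The non-ideal morphisms found in \cite{G,CZ} are not inducible.

The idea of attaching a seed to a directed system is due to Gratz and Korff. We construct this seed afresh, since we also need it for non-inducible morphisms and for upper cluster algebras. Qin \cite[Section~4]{Q} treated upper cluster algebras of infinite rank as unions along chains of subseeds of full rank. What Theorem~\ref{T:ind} adds for $\mU$ is arbitrary filtered diagrams, specializations and compactness.

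We leave three questions open. We do not know whether full rank can be dropped from the definition of $\mU$. We neither prove nor refute the assertion of \cite{GK} that every object of finite rank is compact in $\mCl$. Finally, the seed $\Sigma_\infty$ in our counterexample has two frozen variables with infinitely many neighbours, as \cite{GK} permits, and we do not know whether this can be avoided.

\section{Rooted cluster algebras}

\subsection{Seeds and mutation}

\begin{definition}
A \emph{seed} is a triple $\Sigma=(X,\ex,B)$. Here $X$ is a set of indeterminates, the \emph{cluster}, and $\ex\subseteq X$ is the set of \emph{exchangeable} variables. The remaining variables are \emph{frozen}. The integer matrix $B=(b_{xv})_{x\in\ex,\,v\in X}$ has finitely many non-zero entries in each row, and there are positive rational numbers $d_x$ with $d_xb_{xy}=-d_yb_{yx}$ for all $x,y\in\ex$.

The \emph{rank} of $\Sigma$ is $|X|$. The seed has \emph{full rank} if the rows of $B$ are linearly independent. We call $v$ a \emph{neighbour} of $x$ if $b_{xv}\neq0$.
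\end{definition}

\begin{remark}\label{R:conventions}
In \cite{ADS,G} the cluster is countable, and frozen variables also have finitely many neighbours. In \cite{GK} both requirements are dropped, but the $d_x$ are integers. Matrix entries between two frozen variables affect neither algebras nor morphisms. The categories in those papers are therefore equivalent to full subcategories of ours. The reason for rational $d_x$ is given in Remark~\ref{R:rational}.
\end{remark}

The \emph{exchange binomial} of $x\in\ex$ is
\[
P_x=\prod_{b_{xv}>0}v^{b_{xv}}+\prod_{b_{xv}<0}v^{-b_{xv}}.
\]
Mutation at $x$ replaces $x$ by $P_x/x$. It negates the row and the column of $x$, and replaces every other entry $b_{uv}$ by
$b_{uv}+\frac12(|b_{ux}|b_{xv}+b_{ux}|b_{xv}|)$.
We keep $X$ as the set of labels in mutated seeds. A word $w$ in the alphabet $\ex$ then determines a seed $\mu_w(\Sigma)$, whose variable with label $v$ we denote by $\mu_w(v)$. If $v$ does not occur in $w$, then $\mu_w(v)=v$.

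The cluster algebra $\A(\Sigma)\subseteq\QQ(X)$ is the ring generated by all the $\mu_w(v)$. We put
\[
\LL(\Sigma)=\ZZ[X][x^{-1}\mid x\in\ex],\qquad \U(\Sigma)=\bigcap_w\LL(\mu_w\Sigma).
\]
Thus frozen variables are not inverted. The empty seed gives the ring $\ZZ$.

\subsection{Closed subseeds}

\begin{definition}
A \emph{closed subseed} $\Theta$ of $\Sigma$ is given by subsets $X_\Theta\subseteq X$ and $\ex_\Theta\subseteq\ex\cap X_\Theta$ such that all neighbours of elements of $\ex_\Theta$ lie in $X_\Theta$. Its matrix is the restriction of $B$.
\end{definition}

In \cite{G} these are the full subseeds connected to $\Sigma$ only by coefficients. If $w$ is a word in $\ex_\Theta$, the mutation rule shows that $\mu_w\Theta$ is a closed subseed of $\mu_w\Sigma$. The finite closed subseeds are directed under inclusion of both $X_\Theta$ and $\ex_\Theta$, and $\A(\Sigma)$ is the union of the corresponding rings $\A(\Theta)$. Hence the Laurent phenomenon $\A(\Sigma)\subseteq\U(\Sigma)$, known in finite rank \cite[Theorem~3.1]{FZ1}, \cite[Proposition~11.2]{FZ2}, holds for every seed.

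The next lemma is a special case of Gratz's description of morphisms without specializations \cite{G}.

\begin{lemma}\label{L:binomials}
Let $\Sigma,\Sigma'$ be seeds. Let $\varphi\colon X\to X'$ be an injection with $\varphi(\ex)\subseteq\ex'$ and $\varphi(P_x)=P_{\varphi(x)}$ for all $x\in\ex$. Then $\varphi(X)$ and $\varphi(\ex)$ define a closed subseed $\varphi(\Sigma)$ of $\Sigma'$, and the induced embedding of fields sends $\mu_w(v)$ to $\mu_{\varphi(w)}(\varphi(v))$. It maps $\A(\Sigma)$ onto $\A(\varphi\Sigma)$ and $\U(\Sigma)$ onto $\U(\varphi\Sigma)$.
\end{lemma}

\begin{proof}
An exchange binomial determines its row up to sign. So $b'_{\varphi(x)\varphi(v)}=\varepsilon_xb_{xv}$ with $\varepsilon_x=\pm1$, and the other entries of row $\varphi(x)$ vanish. If $x,y\in\ex$ are neighbours, then $b_{xy}b_{yx}<0$, and the same holds in $B'$. Hence $\varepsilon_x=\varepsilon_y$. By the mutation rule, the relation between the two matrices therefore persists after a mutation, with the same signs. Induction on the length of $w$ completes the proof.
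\end{proof}

\begin{lemma}\label{L:ev}
Let $v\in X$ and $n\in\{1,2,3\}$. If $n\neq3$ or $v$ is frozen, there is a ring homomorphism $\ev_{v,n}\colon\U(\Sigma)\to\ZZ$ sending $v$ to $n$ and the other elements of $X$ to $1$. If $n=3$ and $v\in\ex$, no ring homomorphism $\A(\Sigma)\to\ZZ$ takes these values.
\end{lemma}

\begin{proof}
If $n=1$ or $v$ is frozen, evaluate on $\LL(\Sigma)$. For $v\in\ex$, use the relation $v\,\mu_v(v)=P_v$, in which $P_v$ takes the value $2$. Sending the cluster of $\mu_v\Sigma$ to $1$ gives $\ev_{v,2}$, while $n=3$ is impossible.
\end{proof}

\begin{lemma}[cf.\ {\cite[Section~4]{Q}}]\label{L:upper}
Each element of $\U(\Sigma)$ lies in $\U(\Theta)$ for all sufficiently large finite closed subseeds $\Theta$. If $\Sigma$ has full rank, then $\U(\Theta)\subseteq\U(\Sigma)$ for every finite closed subseed $\Theta$.
\end{lemma}

\begin{proof}
We first observe that if $a\in\LL(\Sigma)$ is a Laurent polynomial over $\ZZ$ in the cluster of $\mu_x\Sigma$, then $a\in\LL(\mu_x\Sigma)$. Indeed, $P_x^ka\in\LL(\mu_x\Sigma)$ for some $k\ge0$, and no frozen variable divides $P_x$.

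Let $a\in\U(\Sigma)$, and take $\Theta$ so large that $a\in\LL(\Theta)$. For a word $w$ in $\ex_\Theta$, the element $a$ lies in $\LL(\mu_w\Sigma)\cap\QQ(X_\Theta)$, so it is a Laurent polynomial in the cluster of $\mu_w\Theta$. The observation and induction give $a\in\U(\Theta)$.

Now let $\Sigma$ have full rank, let $a\in\U(\Theta)$, and let $w$ be a word in $\ex$. Choose a finite closed subseed $\Theta'\supseteq\Theta$ in which the letters of $w$ are exchangeable. It has full rank. We have $a\in\LL(\Theta')$, and $a\in\LL(\mu_x\Theta')$ for every $x\in\ex_{\Theta'}$. For $x\in\ex_\Theta$ this holds by assumption, and otherwise it holds because $a$ is polynomial in $x$. For a finite seed of full rank, an element that is Laurent in one cluster and in all adjacent clusters is Laurent in every cluster \cite[Corollary~1.9]{BFZ}. Together with the observation, this gives $a\in\LL(\mu_w\Theta')\subseteq\LL(\mu_w\Sigma)$.
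\end{proof}

\section{Rooted cluster morphisms}

\subsection{The categories}
To treat $\A$ and $\U$ together, we call a pair $(S,\Sigma)$ a \emph{rooted algebra} if $S$ is a ring with $\A(\Sigma)\subseteq S\subseteq\U(\Sigma)$.

\begin{definition}
A \emph{morphism} $f\colon(S,\Sigma)\to(S',\Sigma')$ is a unital ring homomorphism $S\to S'$ such that
\begin{itemize}
\item[CM1] $f(X)\subseteq X'\cup\ZZ$;
\item[CM2] $f(\ex)\subseteq\ex'\cup\ZZ$;
\item[CM3] $f(\mu_w(v))=\mu_{f(w)}(f(v))$ whenever $f(v)\in X'$ and $f$ maps every letter of $w$ into $\ex'$.
\end{itemize}
It is \emph{inducible} if $0\notin f(\ex)$.
\end{definition}

By induction on their length, the words in CM3 correspond exactly to the biadmissible sequences of \cite{ADS}. So the rooted algebras with $S=\A(\Sigma)$ form the category $\Clus$, and its inducible morphisms form $\mCl$. The rooted algebras $\U(\Sigma)$ with $\Sigma$ of full rank, and the inducible morphisms between them, form $\mU$. Note that $\ZZ$ is an initial object and that every ring homomorphism $S\to\ZZ$ is a morphism.

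For a closed subseed $\Theta$ of $\Sigma$, the \emph{image seed} $f(\Theta)$ has cluster $f(X_\Theta)\cap X'$, exchangeable variables $f(\ex_\Theta)\cap\ex'$, and the matrix restricted from $B'$. We have $(gf)(\Theta)=g(f(\Theta))$. Parts (a) and (b) below are essentially \cite[Lemmas~2.9 and~2.10]{ADS} and \cite[Theorem~2.9(1)]{CZ}.

\begin{lemma}\label{L:image}
Let $f\colon(S,\Sigma)\to(S',\Sigma')$ be a morphism and $\Theta$ a closed subseed of $\Sigma$.
\begin{enumerate}
\item[(a)] If $x\in\ex$ and $f(x)\in\ex'$, then $f(P_x)=P_{f(x)}$. The seed $f(\Theta)$ is a closed subseed of $\Sigma'$, and $\A(f\Theta)\subseteq f(\A(\Theta))$.
\item[(b)] If $f(\ex_\Theta)\subseteq\ex'$, then $f(\A(\Theta))=\A(f\Theta)$.
\item[(c)] If $f$ is inducible, then $f(S\cap\U(\Theta))\subseteq\U(f\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $f$ to $x\,\mu_x(x)=P_x$ and use CM3. Every neighbour of $f(x)$ occurs in $P_{f(x)}=f(P_x)$, so it is the image of a neighbour of $x$. Words in the exchangeable variables of $f(\Theta)$ lift to words in $\ex_\Theta$, so CM3 gives the inclusion.

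(b) Here CM3 applies to every word in $\ex_\Theta$, and any variable of $\Theta$ sent to an integer is frozen in $\Theta$.

(c) Let $a\in S\cap\U(\Theta)$. Let $w'$ be a word in the exchangeable variables of $f(\Theta)$, and lift it to a word $w$ in $\ex_\Theta$. Write $am=p$, where $m$ is a monomial in the $\mu_w(x)$ with $x\in\ex_\Theta$, and $p$ is an integer polynomial in the $\mu_w(v)$ with $v\in X_\Theta$. If $f(v)\in X'$, then $f(\mu_w(v))=\mu_{w'}(f(v))$. Otherwise $v$ does not occur in $w$, so $f(\mu_w(v))$ is the integer $f(v)$, and this is non-zero when $v\in\ex_\Theta$. Hence a non-zero integer multiple of $f(a)$ lies in $\LL(\mu_{w'}f\Theta)$. But $f(a)\in\LL(\mu_{w'}\Sigma')$ has integer coefficients, so $f(a)\in\LL(\mu_{w'}f\Theta)$.
\end{proof}

\subsection{Hereditarily ideal morphisms}

\begin{definition}
A morphism $f\colon\A(\Sigma)\to\A(\Sigma')$ is \emph{ideal} \cite{ADS} if $f(\A(\Sigma))=\A(f\Sigma)$. It is \emph{hereditarily ideal} if $f(\A(\Theta))=\A(f\Theta)$ for every finite closed subseed $\Theta$ of $\Sigma$.
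\end{definition}

\begin{proposition}
The hereditarily ideal morphisms form a subcategory $\hCl$ of $\Clus$. It is the largest subcategory that consists of ideal morphisms and contains the inclusions of closed subseeds. It contains every morphism with $f(\ex)\subseteq\ex'$. It also contains every inducible morphism into $\A(\Sigma')$ if $\A=\U$ holds for all finite closed subseeds of $\Sigma'$.
\end{proposition}

\begin{proof}
Closure under composition follows from $(gf)(\Theta)=g(f(\Theta))$. Taking the union over all finite $\Theta$ shows that a hereditarily ideal morphism is ideal. If $f$ lies in any subcategory of the stated kind, then its composites with inclusions are ideal, so $f$ is hereditarily ideal. The last two claims follow from Lemma~\ref{L:image}, and the first of them covers the inclusions.
\end{proof}

\begin{example}\label{E:Gamma}
Let $\Gamma$ have one exchangeable variable $t$ and one frozen variable $s$, with $P_t=1+s$. Then $\A(\Gamma)$ is the polynomial ring $\ZZ[t,t']$, where $s=tt'-1$. The morphism to $\ZZ$ with $t,t'\mapsto0$ is hereditarily ideal but not inducible. Now adjoin an isolated frozen variable $c$. The morphism $\ZZ[t,t',c]\to\ZZ[c]$ with $t\mapsto0$ and $t',c\mapsto c$ is ideal, but its restriction to $\A(\Gamma)$ is not.
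\end{example}

\section{Filtered colimits and ind-objects}

Every small filtered category receives a cofinal functor from a directed poset \cite[Theorem~1.5]{AR}, so we work with directed diagrams. An object is \emph{compact} if its covariant Hom functor preserves the filtered colimits that exist.

\subsection{The limit seed}
Fix a directed diagram of rooted algebras $(S_i,\Sigma_i)$ with morphisms $f_{ij}$ for $i\le j$. Let $R$ be its colimit in rings, with canonical maps $f_i\colon S_i\to R$. It is a domain of characteristic zero. Put
\[
X_\infty=\bigcup_i f_i(X_i)\setminus\ZZ,\qquad \ex_\infty=\bigcup_i f_i(\ex_i)\setminus\ZZ .
\]
Call a finite closed subseed $\Theta$ of $\Sigma_j$ \emph{stable} if $f_j$ maps $X_\Theta$ injectively into $X_\infty$. Finitely many equalities of the form $f_i(v)=n\in\ZZ$ or $f_i(v)=f_i(v')$ already hold in $S_j$ for all large $j$. Consequently:
\begin{equation}\label{E:stable}
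\text{if $\Theta$ is a finite closed subseed of $\Sigma_i$, then $f_{ij}(\Theta)$ is stable for all large $j$.}
\end{equation}

\begin{proposition}\label{P:limit}
\begin{enumerate}
\item[(a)] There is a seed $\Sigma_\infty=(X_\infty,\ex_\infty,B_\infty)$ with $P_{f_i(x)}=f_i(P_x)$ whenever $x\in\ex_i$ and $f_i(x)\notin\ZZ$.
\item[(b)] If $\Theta\subseteq\Sigma_j$ is stable, then $f_j|_{X_\Theta}$ satisfies the hypotheses of Lemma~\ref{L:binomials}, and the resulting embedding of fields agrees with $f_j$ on $S_j\cap\U(\Theta)$. Every finite closed subseed of $\Sigma_\infty$ equals $f_j(\Theta)$ for some stable $\Theta$.
\item[(c)] The maps $f_i$ satisfy CM1--CM3, and $\A(\Sigma_\infty)\subseteq R$.
\item[(d)] If all $f_{ij}$ are inducible, then so are the $f_i$, and $R\subseteq\U(\Sigma_\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any finite subsets of $X_\infty$ and $\ex_\infty$ lie in $f_j(X_\Theta)$ and $f_j(\ex_\Theta)$, respectively, for a single stable $\Theta$. To see this, choose representatives in a common $\Sigma_i$, enclose them in a finite closed subseed, and apply \eqref{E:stable}.

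(a) A polynomial relation among distinct elements of $X_\infty$ holds among distinct elements of some $X_k$, so it is trivial. Thus we may regard $\QQ(X_\infty)$ as a subfield of the fraction field of $R$.

By Lemma~\ref{L:image}(a), the element $f_i(P_x)$ depends only on $f_i(x)\in\ex_\infty$. Computing it in a stable subseed shows that it is a sum of two coprime monomials in $X_\infty$. It therefore determines a row up to sign. The resulting neighbour relation on $\ex_\infty$ is symmetric, again by comparison with stable subseeds.

It remains to choose the signs. For each finite $E\subseteq\ex_\infty$, a stable subseed provides signs for the rows in $E$ and numbers $(d_x)_{x\in E}$ that skew-symmetrize the $E\times E$ submatrix. If $E$ is connected, we may prescribe the sign and $d_x$ at one element of $E$, and they are then uniquely determined on $E$. Prescribe them at one element of each connected component of $\ex_\infty$. By uniqueness, the choices for the finite connected sets containing that element are compatible. They define $B_\infty$.

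(b) The hypotheses hold by (a). The two maps agree on $S_j\cap\U(\Theta)$ because they agree on $X_\Theta$ and $\U(\Theta)\subseteq\LL(\Theta)$. A finite closed subseed of $\Sigma_\infty$ is contained in the image of a stable subseed, and its preimage there is again stable.

(c) Axioms CM1 and CM2 hold by definition. Suppose that $f_i$ sends $v$ and the letters of $w$ to non-integers. Enclose them in a finite closed subseed $\Theta$, with the letters of $w$ exchangeable, and choose $j$ with $f_{ij}(\Theta)$ stable. Then CM3 for $f_{ij}$, together with (b), gives $f_i(\mu_w(v))=\mu_{f_i(w)}(f_i(v))$. Every cluster variable of $\Sigma_\infty$ has this form.

(d) If $f_i(x)=0$, then $f_{ij}(x)=0$ for some $j$, so $f_i$ is inducible. Take an element of $R$ and a word $w'$ in $\ex_\infty$. For some $i$ they lift to $a\in S_i$ and a word $w$ in $\ex_i$. By Lemma~\ref{L:upper} there is a finite closed subseed $\Theta$ with $a\in\U(\Theta)$ and $w$ a word in $\ex_\Theta$. Choose $j$ with $f_{ij}(\Theta)$ stable. Lemma~\ref{L:image}(c) gives $f_{ij}(a)\in\U(f_{ij}\Theta)$. By (b), $f_i(a)\in\U(f_jf_{ij}\Theta)\subseteq\LL(\mu_{w'}\Sigma_\infty)$.
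\end{proof}

\begin{proposition}\label{P:universal}
If $R\subseteq\U(\Sigma_\infty)$, then $(R,\Sigma_\infty)$ is the colimit of the diagram in the category of rooted algebras. A cocone of inducible morphisms induces an inducible morphism.
\end{proposition}

\begin{proof}
A cocone $(g_i)$ induces a unique ring homomorphism $g$ on $R$ with $gf_i=g_i$. Variables of $\Sigma_\infty$ lift to some $\Sigma_i$, and exchangeable variables have exchangeable lifts. This gives CM1, CM2 and the claim about inducibility. If $v$ and $w$ lift to $\tilde v$ and $\tilde w$ in $\Sigma_i$, then $g(\mu_w(v))=g_i(\mu_{\tilde w}(\tilde v))$ by Proposition~\ref{P:limit}(c). So CM3 for $g$ follows from CM3 for $g_i$.
\end{proof}

\subsection{Existence of colimits}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
The two inclusions are in Proposition~\ref{P:limit}. If $R=\A(\Sigma_\infty)$, then Proposition~\ref{P:universal} shows that this is the colimit in both categories.

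Conversely, let $(g_i\colon\A(\Sigma_i)\to\A(\Xi))$ be a colimit in $\Clus$ or in $\mCl$, and let $g\colon R\to\A(\Xi)$ be the induced ring homomorphism. Since $R\subseteq\U(\Sigma_\infty)$, each map $\ev_{v,n}$ of Lemma~\ref{L:ev} for $\Sigma_\infty$ defines a cocone of inducible morphisms to $\ZZ$. Hence $\ev_{v,n}|_R$ factors through $g$.

By CM1, $g(X_\infty)\subseteq X_\Xi\cup\ZZ$. The maps $\ev_{v,1}$ and $\ev_{v,2}$ differ at $v$, so $g(v)\notin\ZZ$. The map $\ev_{v,2}$ separates $v$ from the other elements of $X_\infty$. Thus $g$ injects $X_\infty$ into $X_\Xi$.

Suppose that $t\in X_\Xi$ is not in $g(X_\infty)$. The distinct inducible morphisms $\ev_{t,1},\ev_{t,2}\colon\A(\Xi)\to\ZZ$ both send $g(X_\infty)$ to $1$. Their composites with $g$ therefore agree on $R\subseteq\LL(\Sigma_\infty)$. This contradicts the uniqueness in the universal property. So $g(X_\infty)=X_\Xi$.

If $v\in X_\infty$ is frozen, then $\ev_{v,3}$ factors through $g$, so $g(v)$ is frozen by Lemma~\ref{L:ev}. With CM2 we obtain $g(\ex_\infty)=\ex_\Xi$. Lemma~\ref{L:image}(a), applied to the $g_i$, shows that $g$ preserves exchange binomials. By Lemma~\ref{L:binomials}, the induced isomorphism $\QQ(X_\infty)\to\QQ(X_\Xi)$ maps $\A(\Sigma_\infty)$ onto $\A(\Xi)$. This isomorphism extends $g$, and $g(R)\subseteq\A(\Xi)$. Therefore $R=\A(\Sigma_\infty)$.
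\end{proof}

\begin{remark}\label{R:robust}
The converse used the universal property only for cocones to $\ZZ$. So if $R\neq\A(\Sigma_\infty)$, there is no colimit in any full subcategory of $\Clus$ or $\mCl$ that contains $\ZZ$ and the diagram. This covers the conventions in Remark~\ref{R:conventions}.
\end{remark}

\begin{remark}\label{R:rational}
Take exchangeable variables indexed by $j\ge0$, with non-zero entries $b_{j,j+1}=1$ and $b_{j+1,j}=-2$. Then $d_j=2d_{j+1}$, so the $d_j$ cannot all be integers, although they can be on each finite closed subseed. By the proof above, these subseeds have no colimit if integral $d_x$ are required. This defect disappears on allowing rational $d_x$. The one exhibited in Section~\ref{S:counter} does not.
\end{remark}

\subsection{Ind-objects}

\begin{proof}[Proof of Theorem~\ref{T:ind}]
Write $\RR=\A$ if $\CC=\hCl$, and $\RR=\U$ if $\CC=\mU$. The following hold in both cases, by Lemmas~\ref{L:upper} and~\ref{L:image}(c) in the second.
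\begin{enumerate}
\item[(i)] Every object $\RR(\Sigma)$ is the directed union of the $\RR(\Theta)$, where $\Theta$ runs through the finite closed subseeds. The inclusions are morphisms of $\CC$.
\item[(ii)] Every morphism $f$ of $\CC$ satisfies $f(\RR(\Theta))\subseteq\RR(f\Theta)$ for all such $\Theta$.
\end{enumerate}

\emph{Colimits.} Consider a directed diagram in $\CC$. If $\CC=\mU$, then $\Sigma_\infty$ has full rank, since any finitely many of its rows come, up to sign, from a stable subseed. By Proposition~\ref{P:limit}(b), $f_j$ maps $\RR(\Theta)$ isomorphically onto $\RR(f_j\Theta)$ whenever $\Theta$ is stable, and the $f_j(\Theta)$ are all the finite closed subseeds of $\Sigma_\infty$. By (i), this gives $\RR(\Sigma_\infty)\subseteq R$.

For an arbitrary finite closed subseed $\Theta$ of $\Sigma_i$, choose $j$ with $f_{ij}(\Theta)$ stable. By (ii),
\begin{equation}\label{E:legs}
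f_i(\RR(\Theta))\subseteq f_j(\RR(f_{ij}\Theta))=\RR(f_i\Theta).
\end{equation}
Hence $R=\RR(\Sigma_\infty)$. By Proposition~\ref{P:universal} this is the colimit among all rooted algebras, and in particular in $\Clus$ when $\CC=\hCl$.

For $\CC=\mU$, the maps $f_i$ and the morphisms induced by cocones in $\CC$ are inducible. For $\CC=\hCl$, the $f_i$ are hereditarily ideal by \eqref{E:legs} and Lemma~\ref{L:image}(a). If $g$ is induced by a cocone $(g_i)$ in $\hCl$ and $\Theta\subseteq\Sigma_j$ is stable, then
\[
g(\A(f_j\Theta))=g_j(\A(\Theta))=\A(g_j\Theta)=\A(g(f_j\Theta)).
\]
So $g$ is hereditarily ideal. In both cases $\RR(\Sigma_\infty)$ is the colimit in $\CC$.

\emph{Compactness.} Let $\Sigma$ be finite and let $h\colon\RR(\Sigma)\to R$ be a morphism of $\CC$. By (ii), $h$ factors in $\CC$ through $\RR(h\Sigma)$. Write $h(\Sigma)=f_j(\Theta)$ with $\Theta$ stable. By Lemma~\ref{L:binomials}, $f_j\colon\RR(\Theta)\to\RR(h\Sigma)$ is an isomorphism in $\CC$. So $h$ factors through $f_j$.

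Next let $h,h'\colon\RR(\Sigma)\to\RR(\Sigma_i)$ be morphisms of $\CC$ with $f_ih=f_ih'$. By (ii), both images lie in $\RR(\Theta)$ for one finite closed subseed $\Theta$. Choose $j$ with $f_{ij}(\Theta)$ stable. Then $f_{ij}h$ and $f_{ij}h'$ take values in $\RR(f_{ij}\Theta)$, on which $f_j$ is injective. So they are equal, and $\RR(\Sigma)$ is compact.

\emph{Generation.} By (i) and the description of colimits, every object $\RR(\Sigma)$ is the directed colimit of the $\RR(\Theta)$. If it is compact, its identity factors through some inclusion $\RR(\Theta)\to\RR(\Sigma)$. Then $X=X_\Theta$ is finite.

A category with filtered colimits, in which every object is a filtered colimit of compact objects, is the ind-completion of its subcategory of compact objects \cite[Corollary~6.3.5]{KS}. This finishes the proof.
\end{proof}

\section{Counterexamples}\label{S:counter}

\subsection{A sequence without a colimit}
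Let $\Sigma_\infty$ be the skew-symmetric seed with exchangeable variables $x_1,x_2,a_0,a_1,\dots$ and frozen variables $h,d,e$ defined as follows. For $j\ge1$, put $c_j=d$ if $j$ is odd and $c_j=e$ if $j$ is even. The quiver has arrows
\[
x_1\rightrightarrows x_2,\qquad x_2\to a_0\to x_1,\qquad x_2\to h\to x_1,\qquad a_{j-1}\to a_j\to c_j\to a_{j-1}\quad(j\ge1).
\]
Its exchange binomials are
\begin{gather*}
P_{x_1}=x_2^2+a_0h,\qquad P_{x_2}=x_1^2+a_0h,\qquad P_{a_0}=a_1x_1+c_1x_2,\\
P_{a_j}=c_ja_{j+1}+c_{j+1}a_{j-1}\quad(j\geq1).
\end{gather*}
For $n\ge1$, let $\Theta_n$ be the closed subseed with exchangeable variables $x_1,x_2,a_0,\dots,a_{2n-1}$ and frozen variables $a_{2n},h,d,e$. Let $\Sigma_n$ be obtained from $\Theta_n$ by adjoining an exchangeable variable $y_n$ with arrows $a_{2n}\to y_n\to a_{2n-1}$. Thus in $\Sigma_n$,
\[
P_{y_n}=a_{2n-1}+a_{2n},\qquad P_{a_{2n-1}}=d\,a_{2n}+e\,y_n\,a_{2n-2}.
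\]
Finally, put
\[
z=\frac{x_1^2+x_2^2+a_0h}{x_1x_2}.
\]

\begin{proposition}\label{P:annulus}
For every $n\geq1$:
\begin{enumerate}
\item[(a)] $ez\in\A(\Sigma_n)$;
\item[(b)] the substitution $y_n=1$ maps $\A(\Sigma_n)$ onto $\A(\Theta_n)[ez]$;
\item[(c)] $ez\notin\A(\Theta_n)$.
\end{enumerate}
\end{proposition}

We prove this in the next subsection, and first draw the consequence.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
The seed $\Theta_n$ is a closed subseed of $\Sigma_{n+1}$, because $y_{n+1}$ is adjacent only to $a_{2n+1}$ and $a_{2n+2}$. By (a) and (b), the substitution $y_n=1$ defines a ring homomorphism
\[
f_n\colon\A(\Sigma_n)\to\A(\Theta_n)[ez]\subseteq\A(\Sigma_{n+1}).
\]
Deleting the row and column of $y_n$ commutes with matrix mutation at every other variable. Hence $f_n$ satisfies CM3, and it is an inducible morphism.

The limit seed of the sequence is $\Sigma_\infty$, and (b) gives $R=\A(\Sigma_\infty)[ez]$. By (c), $ez$ does not lie in $\A(\Sigma_\infty)=\bigcup_n\A(\Theta_n)$. By Theorem~\ref{T:criterion} and Remark~\ref{R:robust}, there is no colimit.
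\end{proof}

\begin{remark}
We have $f_n(\Sigma_n)=\Theta_n$, so $f_n$ is not ideal. Being inducible, it is determined by its values on the initial cluster. This answers \cite[Problem~2]{CZ}.
\end{remark}

\subsection{Triangulations of the annulus}
Fix $n$, and write $y=y_n$ and $N=2n$. Consider an annulus with one marked point on the inner boundary and marked points
\[
0,\ 1,\ \dots,\ p=N-1,\ r,\ q=N
\]
in this order on the outer boundary. Its universal cover is a strip with deck transformation $\tau$. We use the same names for consecutive lifts of the outer points, so that $\tau0$ follows $q$, and we let $u$ be a lift of the inner point.

Order the marked points of the strip along its boundary: first the outer points, with $i<\tau i$, and then the inner points, with $\tau u<u$. The arcs and boundary segments of the annulus are the $\tau$-orbits of the following pairs:
\begin{itemize}
\item $(i,j)$ with $i$ outer and $j$ inner;
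\item $(i,j)$ with $i,j$ outer and $i<j\le\tau i$;
\item the inner boundary segment $(\tau u,u)$.
\end{itemize}

Let $T_0$ be the triangulation whose arcs and boundary segments are listed below. We assign them the indicated values:
\begin{gather*}
(0,u)\mapsto x_1,\qquad(\tau0,u)\mapsto x_2,\qquad(\tau u,u)\mapsto h,\qquad (j,\tau0)\mapsto a_j\quad(0\le j\le N),\\
(j-1,j)\mapsto c_j\quad(1\le j\le N-1),\qquad(p,r)\mapsto e,\qquad(r,q)\mapsto e,\qquad(p,q)\mapsto ey.
\end{gather*}

Let $\widetilde\Sigma$ be the seed of $T_0$, with independent variables for all arcs and boundary segments. We use the following standard facts about unpunctured surfaces \cite{FST,FT}. Any two triangulations are connected by flips. Mutations of $\widetilde\Sigma$ correspond to flips, its non-frozen cluster variables are indexed by the arcs, and its exchange relations are the Ptolemy relations.

Cluster variables are subtraction-free expressions in the initial variables. Substituting the values above therefore gives a non-zero element $\lambda(\gamma)$ of the ambient field $K$ of $\Sigma_n$ for every arc or boundary segment $\gamma$. These elements satisfy the Ptolemy relations. The next proof is a rescaling argument of the kind used for quasi-homomorphisms in \cite{F}.

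\begin{lemma}\label{L:arcs}
The non-frozen cluster variables of $\Sigma_n$ are $y$ and the $\lambda(\gamma)$ for arcs $\gamma\neq(p,q)$. Those that occur without mutating at $y$ are $y$ and the $\lambda(\gamma)$ for arcs $\gamma\ne(p,q)$ not ending at $r$.
\end{lemma}

\begin{proof}
With a suitable orientation of the annulus, $\widetilde\Sigma$ and $\Sigma_n$ have the same $\ex\times\ex$ submatrix. Moreover, the substitution sends each ratio $\prod_vv^{b_{xv}}$ of exchange monomials of $\widetilde\Sigma$ to the corresponding ratio for $\Sigma_n$. These ratios mutate by a subtraction-free rule that depends only on the $\ex\times\ex$ submatrix \cite[Proposition~3.9]{FZ4}. So they continue to correspond after any sequence of mutations.

Suppose inductively that the seed belonging to a triangulation $T$ has variables $\lambda(\gamma)$ for $\gamma\in T$, with $y$ in place of $\lambda(p,q)=ey$. Flip $\gamma\in T$ to $\gamma'$, and write the Ptolemy relation as $\lambda(\gamma)\lambda(\gamma')=M_++M_-$. The terms $M_\pm$ are monomials in the current cluster, and their ratio is that of the two coprime exchange monomials. So the exchange binomial is $(M_++M_-)/D$, where $D=\gcd(M_+,M_-)$.

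A non-trivial $D$ must come from two adjacent sides of the quadrilateral. Such sides lie in a common triangle of $T$ or of its flip, so they are distinct. Their common factor can therefore only be $d$ or $e$. No two segments of value $d$ share an endpoint. Among the sides whose value is a monomial divisible by $e$, only the three sides of the triangle $(p,r,q)$ share endpoints. Hence $D=1$ unless $\gamma$ or $\gamma'$ is $(p,q)$, and in that case $D=e$. In every case the Ptolemy relation shows that the new variable is as claimed.

For the second statement, note that the triangulations containing $(p,q)$ are those of the annulus with the triangle $(p,r,q)$ cut off. They are connected by flips at the other arcs.
\end{proof}

We now realize the $\lambda(\gamma)$ as determinants, as is usual for lambda lengths. Choose vectors $v_i\in K^2$ at the marked points of the strip so that
\[
[i,j]:=\det(v_i,v_j)
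\]
equals $\lambda(i,j)$ for every pair $i<j$ in the lift of $T_0$. Proceeding one triangle at a time shows that this is possible, uniquely up to $\mathrm{SL}_2(K)$. By uniqueness there is $M\in\mathrm{SL}_2(K)$ with $v_{\tau i}=Mv_i$ for all $i$. The Pl\"ucker relation and induction on flips give $[i,j]=\lambda(i,j)$ for every arc.

From $M+M^{-1}=\operatorname{tr}(M)\,I$ we get $[i,\tau j]+[\tau i,j]=\operatorname{tr}(M)[i,j]$. Take $(i,j)=(0,u)$. The arc $(0,\tau u)$ is the flip of $(\tau0,u)$, so $[0,\tau u]=(x_1^2+a_0h)/x_2$. It follows that $\operatorname{tr}(M)=z$. Thus
\begin{equation}\label{E:trace}
[i,\tau j]-[j,\tau i]=z\,[i,j].
\end{equation}
Since $[p,r]=[r,q]=e$ and $[p,q]=ey$, we also have
\begin{equation}\label{E:ear}
y\,v_r=v_p+v_q .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:annulus}]
(a) By \eqref{E:trace} and \eqref{E:ear},
\[
ez=[r,\tau q]-[q,\tau r]=y\,[r,\tau r]-[r,\tau p]-[q,\tau r].
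\]
The three pairs on the right are arcs, so Lemma~\ref{L:arcs} applies.

(b) Let $\A^\dagger$ be the cluster algebra obtained from $\Sigma_n$ by freezing $y$. By Lemma~\ref{L:arcs} it is generated by $y$, $e$ and the $\lambda(\gamma)$ for arcs and segments $\gamma$ not ending at $r$. Setting $y=1$ maps $\A^\dagger$ onto $\A(\Theta_n)$, because deleting the column of $y$ commutes with mutation.

Suppose that an arc $\gamma$ has exactly one end at $r$. By \eqref{E:ear}, $y\lambda(\gamma)$ is the sum of the two determinants obtained by replacing that end by $p$ and by $q$. Each of them is zero or the value of an arc or segment not ending at $r$. So $y\lambda(\gamma)\in\A^\dagger$.

The only arc with both ends at $r$ is $(r,\tau r)$. By \eqref{E:ear} and \eqref{E:trace},
\[
y^2[r,\tau r]=[p,\tau p]+[q,\tau q]+2[q,\tau p]+y\,ez .
\]
Hence $\A^\dagger[ez]\subseteq\A(\Sigma_n)\subseteq\A^\dagger[y^{-1},ez]$, where the first inclusion uses (a). Setting $y=1$ gives (b).

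(c) From now on we set $y=1$ in all determinants, so that $[p,q]=e=c_N$. The ring $\A(\Theta_n)$ is generated by the values of the arcs and segments not ending at $r$. Give every initial variable degree $1$. By the Ptolemy relations all these generators have degree $1$, and so does $ez$. If $ez\in\A(\Theta_n)$, it is therefore a $\ZZ$-linear combination of the generators.

Use a second grading in which $x_1,x_2$ have degree $1$, $h$ has degree $2$, and the other variables have degree $0$. The degree of $\lambda(\gamma)$ is then the number of ends of $\gamma$ on the inner boundary, and $ez$ has degree $0$. So we may assume that only pairs of outer points occur in the linear combination. Up to $\tau$, these pairs are of two kinds:
\[
(i,j)\ \text{ with }0\le i<j\le\tau0,\qquad\quad (j,\tau i)\ \text{ with }1\le i\le j\le N.
\]
Pairs of the first kind lie in the polygon with vertices $0,1,\dots,N,\tau0$. Their values belong to $K_0=\QQ(a_0,\dots,a_N,d,e)$.

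For the second kind, put $\beta_i=[0,i]\in K_0$. Then $a_0v_i=a_iv_0+\beta_iMv_0$. Using $M^2=zM-I$, we find
\[
a_0\,[j,\tau i]=a_ia_j+\beta_i\beta_j+z\,a_j\beta_i .
\]
The Pl\"ucker relation $\beta_ka_{k-1}=\beta_{k-1}a_k+a_0c_k$, with $\beta_0=0$, gives
\[
\beta_i=a_0a_i\sum_{k=1}^i\frac{c_k}{a_{k-1}a_k}.
\]
Since $z\notin K_0$, we may compare coefficients of $z$ in the linear combination. This yields integers $m_{ij}$ with
\[
e=\sum_{1\le i\le j\le N}m_{ij}\,a_ia_j\sum_{k=1}^i\frac{c_k}{a_{k-1}a_k}.
\]
The coefficient of $a_0^{-1}$ on the right is $(d/a_1)\sum m_{ij}a_ia_j$, and it must vanish. The monomials $a_ia_j$ are distinct, so every $m_{ij}$ is zero. Then $e=0$, a contradiction.
\end{proof}

\subsection{Compact objects of $\Clus$}
We exploit the freedom gained by sending an exchangeable variable to $0$, which also underlies the examples in \cite{G,CZ}.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
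The initial object $\ZZ$ is compact. Let $\Sigma$ have a non-empty cluster $X$. Form $\Sigma^+$ by adjoining a disjoint copy of the seed $\Gamma$ of Example~\ref{E:Gamma} for each $v\in X$. Then $\A(\Sigma^+)$ is the polynomial ring $\A(\Sigma)[t_v,t'_v\mid v\in X]$.

Choose a $2$-adic integer $\alpha=\sum_{n\ge0}\alpha_n2^n\notin\QQ$ with $\alpha_n\in\{0,1\}$. Let $f_n$ be the endomorphism of $\A(\Sigma^+)$ that fixes $\A(\Sigma)$ pointwise and sends
\[
t_v\mapsto0,\qquad t'_v\mapsto2t'_v+\alpha_n(v-1).
\]
It sends the frozen variable of each copy of $\Gamma$ to $-1$, and it is a rooted cluster morphism.

Let $(g_n)$ be a cocone on the sequence $(f_n)_{n\geq0}$, with target $\A(\Xi)$. Fix $v\in X$. Then $g_n(t_v)=0$, the element $\xi=g_n(v)-1$ is independent of $n$, and the elements $\theta_n=g_n(t'_v)$ satisfy $\theta_n=2\theta_{n+1}+\alpha_n\xi$. Hence
\[
\theta_0=2^n\theta_n+\Bigl(\sum_{k<n}\alpha_k2^k\Bigr)\xi\qquad\text{for all }n.
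\]
All these elements are Laurent polynomials over $\ZZ$ in $X_\Xi$. So each coefficient of $\theta_0$ equals, as a $2$-adic integer, $\alpha$ times the corresponding coefficient of $\xi$. Since $\alpha\notin\QQ$, we get $\xi=\theta_0=0$, and then $\theta_n=0$ for all $n$.

Thus $g_n$ sends every $v\in X$ to $1$ and every $t_v,t'_v$ to $0$. These values determine $g_n$, and they do define a cocone. Every object therefore receives exactly one cocone, so the colimit of the sequence is $\ZZ$.

Now consider two morphisms $\A(\Sigma)\to\A(\Sigma^+)$: the inclusion, and the morphism that sends $X$ to $1$. They have the same composite with the map to the colimit. They remain distinct after composition with $f_n\circ\dots\circ f_0$ for every $n$. Hence $\A(\Sigma)$ is not compact.
\end{proof}

\end{document}
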